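\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\dif}{\mathcal{D}\mathrm{iff}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Cad}{C_{\mathrm{adm}}}
\newcommand{\Clo}{C_{\mathrm{loc}}}
\newcommand{\Cof}{C_{\mathrm{off}}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Integration over arbitrary complex manifolds\\ via entire Hochschild chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feigin, Losev and Shoikhet conjectured that a certain Hochschild cocycle of the differential operators on a holomorphic vector bundle computes the integral over a compact complex manifold. Ramadoss stated this as a theorem, together with an extension to manifolds and bundles of bounded geometry. We show that these statements fail as formulated, and we prove a corrected statement with no geometric hypothesis.

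For any holomorphic vector bundle on any connected complex manifold $Y$ of dimension $n$, we construct a completion of the Hochschild complex whose homology is $H^{2n-\bullet}_c(Y,\C)$. A heat kernel cocycle converges on this completion at every time $t>0$ and induces $\int_Y$. The metrics are arbitrary and need not be complete. On a compact manifold the termwise limit $t\to\infty$ is the cocycle of Feigin, Losev and Shoikhet. We also prove the cyclic analog.
\end{abstract}

\section*{Introduction}

Let $\cE$ be a holomorphic vector bundle of rank $r\geq1$ on a connected complex manifold $Y$ of dimension $n\geq 1$. The completed Hochschild homology, with compact supports, of the sheaf $\dif(\cE)$ of holomorphic differential operators is $H^{2n-\bullet}_c(Y,\C)$. A Hochschild $0$-cycle $\alpha$ therefore has a class $[\alpha]\in H^{2n}_c(Y,\C)$. The problem is to express $\int_Y[\alpha]$ through traces of operators on the Dolbeault complex of $\cE$.

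For compact $Y$, [FLS] use Hodge theory to construct a Hochschild cocycle $\Upsilon$ that extends the supertrace on $H^\bullet(Y,\cE)$. Their programme is to extend $\Upsilon$ to a completed Hochschild complex whose homology is $H^{2n-\bullet}(Y,\C)$, and to identify the extension with $\int_Y$. This identification is the \emph{integral conjecture}. They treat the case $\chi(\cE)\neq0$. The programme was continued by Ramadoss [Ram1], [Ram2]. Theorem 1 of [Ram2], recalled in [Ram3], asserts that
\begin{equation}\label{old}
\lim_{t\to\infty}\Str(\alpha_0e^{-t\Delta})=\int_Y[\alpha]
\end{equation}
if $Y$ is complete and both $Y$ and $\cE$ have bounded geometry. Here $\Delta$ is the Dolbeault Laplacian and $\alpha_0$ is the component of $\alpha$ with one tensor factor. When $Y$ is compact and $\alpha$ is a global holomorphic operator, \eqref{old} is the supertrace theorem of Engeli and Felder [EnFe].

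One would like to remove the hypotheses on $Y$ and $\cE$. However, for every $Y$ and $\cE$ there is a cycle that violates \eqref{old}, and the original conjecture of [FLS] fails for $\mathcal O(-1)$ on $\mathbb P^1$ (Section 1). Both the functional and the complex have to be changed. We replace $\Str(\alpha_0e^{-t\Delta})$ by a series
\[
\Phi_t(\alpha)=\Str(\alpha_0e^{-t\Delta})+\sum_{k\geq1}\Phi_t(\alpha_k),
\]
and we let $\alpha=\sum\alpha_k$ range over a complex $\Cad$ of infinite chains of exponential growth. Our main result (Theorem \ref{main}) is that, \emph{for every $Y$ and $\cE$, for all Hermitian metrics and for every ideal boundary condition},
\[
H^{-j}(\Cad)\simeq H^{2n-j}_c(Y,\C)\quad\text{for all }j,\qquad
\Phi_t(\alpha)=\int_Y[\alpha]\quad\text{for all }t>0
\]
and all $0$-cycles $\alpha$. This carries out both parts of the programme of [FLS], with $\Phi_t$ in place of $\Upsilon$, on all complex manifolds.

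We then determine what is true of $\Upsilon$ itself (Theorem \ref{harm}). It is the termwise limit of $\Phi_t$, and it equals the integral on every \emph{finite} cycle. But finite cycles need not represent any nonzero class, and for bundles without nonscalar global differential operators the condition $\chi(\cE)\ne0$ of [FLS] is necessary. Theorem \ref{cyc} is the corrected form of the cyclic statement in [Ram2], again with no hypothesis.

\medskip
\textbf{Convention.} Complexes are cochain complexes, and brackets and signs follow the Koszul rule. We fix an auxiliary Riemannian distance $\dist$ on $Y$. The symbol $O(t^\infty)$ means $O(t^m)$ as $t\to0$, for every $m$.

\medskip
\textbf{Outline of this note.} Section 1 gives the counterexamples and discusses the method and earlier work. Section 2 contains preliminaries. Section 3 constructs $\Cad$ and computes its cohomology. Section 4 constructs $\Phi_t$ and proves the three theorems.

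\section{Some remarks.}

\textbf{Remark 1.} Let $z_1,\dots,z_n$ be coordinates on a ball $U\subset Y$, and let $\omega\in\Omega^{0,n}_c(U)$. Write $\Alt(u_1,\dots,u_m)$ for the signed sum of the $m!$ permutations of $u_1\otimes\dots\otimes u_m$. Then
\begin{equation}\label{Z}
Z(\omega)=\omega\otimes\Alt(z_1,\dots,z_n)
\end{equation}
is a $0$-cycle of the complex used in [Ram2]. By Lemma \ref{class} below, its class is a nonzero multiple of $[\omega\wedge dz_1\wedge\dots\wedge dz_n]$. Since $Z(\omega)_0=0$, formula \eqref{old} fails, and so does any formula that depends only on $\alpha_0$.

There is a second obstruction. The bundle $\mathcal O(-1)$ on $\mathbb P^1$ has no harmonic forms. The left side of \eqref{old} then vanishes identically, and so does every component of $\Upsilon$. No componentwise extension of $\Upsilon$ can be the integral.

Two steps of [Ram2] are affected. Fact 1 of Section 2.2 there says that on cycles $\Upsilon$ depends only on $\alpha_0$. For $\mathcal O_{\mathbb P^1}$ this fails on the boundary of $v\otimes f$, where $f$ is a function and $v$ is a smooth $(1,0)$-vector field such that $v(f)$ has nonzero mean. Proposition 3 there identifies the heat kernels of two manifolds on a common disc, which is valid only up to $O(t^\infty)$. The theorem of [EnFe] is not affected, and it follows again from Theorem \ref{harm}.

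\medskip
\textbf{Remark 2.} The class $[\alpha]$ depends only on the germ of $\alpha$ along the diagonal, while a heat trace depends on the whole chain. So we must extend a germ to a global cycle on which the heat series converges. In general the extension has infinitely many components. The main point is to bound them exponentially. Localization by cut-off functions, as in [Tel], produces $\db$-terms that call for narrower and narrower cut-offs. We use instead the holomorphic Koszul complex of the diagonal. The error terms then move back and forth between two fixed spherical shells, and they sum to a geometric series (Proposition \ref{path}).

\medskip
\textbf{Remark 3.} The cocycle $\Phi_t$ is a Dolbeault version of the cocycle of Jaffe, Lesniewski and Osterwalder [JLO]. Growth conditions of the kind we use go back to Connes [Con] and Getzler--Szenes [GeSz]. G\"uneysu and Ludewig [G\"uLu] treat such cocycles on entire chains over dg algebras that act by bounded operators. The closest earlier work on differential operators is [EnFe]. It uses the short-time expansion of a heat cocycle on a compact manifold, paired with \v Cech cochains. The description of Hochschild chains by free products is a known device; compare [GiSc]. Contracting the Koszul complex of the diagonal by Bochner--Martinelli forms is classical; see [ToTo]. The new ingredients here are the complex $\Cad$ and the computation of its cohomology.

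\section{Preliminary material}

\subsection{Hochschild chains as words}

Put $\dif^\bullet(\cE)=\Omega^{0,\bullet}\otimes_{\mathcal O}\dif(\cE)$, and let $A$ be the dg algebra of its compactly supported sections. It contains $\Omega^{0,\bullet}_c(Y)$, and it acts on $\Omega^{0,\bullet}(Y,\cE)$ with $[\db,a]=\db a$.

Adjoin to $A$ a unit and a free variable $\eps$ of degree $-1$. Let $\delta$ be the derivation with $\delta a=\db a$ and $\delta\eps=1$. We write the chain $a_0\otimes\dots\otimes a_k$, of degree $\sum|a_j|-k$, as the word
\[
a_0\eps\,a_1\eps\cdots a_k\eps .
\]
The Hochschild differential is $\delta$, followed by two rules: words without $\eps$ are dropped, and $wa$ is identified with $(-1)^{|w||a|}aw$ for $a\in A$. The cyclic operator $\tau$ moves $a_k\eps$ to the front.

Let $C_k$ be the space of compactly supported sections of $\dif^\bullet(\cE^{\boxtimes(k+1)})$ on $Y^{k+1}$. Suppose $\alpha_k\in C_k$ is supported in $K^{k+1}$, with $K$ compact, and has order at most $N$. By nuclearity it is an absolutely convergent sum of tensors $a_0\otimes\dots\otimes a_k$ whose entries are supported in $K$ and have orders adding up to at most $N$. Let $\|\alpha_k\|_m$ be the infimum of $\sum\prod_j\|a_j\|_{C^m}$ over these expansions, where $\|a\|_{C^m}$ is a $C^m$ norm of the coefficients. Continuous multilinear formulas extend from words to $C_k$. Elements of $\bigoplus_kC_k$ are called \emph{finite chains}.

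\subsection{The class of a cycle}

Let $\widetilde{\mathrm{Hoch}}$ be the sheaf associated with $U\mapsto\bigoplus_k\dif^\bullet(\cE^{\boxtimes(k+1)})(U^{k+1})[k]$, and put
\[
\Clo=\Gamma_c(Y,\widetilde{\mathrm{Hoch}}).
\]
This is the complex of [Ram2]. Its elements are the germs of finite chains along the diagonals $Y\subset Y^{k+1}$.

We use the following known fact ([BrGe], [Wod]; see [EnFe, Section 2] and [Ram1, Lemma 3]). The complex of soft sheaves $\widetilde{\mathrm{Hoch}}$ is quasi-isomorphic to $\underline\C[2n]$. In any chart and trivialization, the generator is represented in the normalized complex by $r^{-1}\,1\otimes\Alt(\partial_{z_1},z_1,\dots,\partial_{z_n},z_n)$. Hence
\begin{equation}\label{beta}
H^{-j}(\Clo)\simeq H^{2n-j}_c(Y,\C).
\end{equation}

\begin{lem}\label{class}
The germ $Z(\omega)$ in \eqref{Z} is a cycle. Its class under \eqref{beta} is $\pm r[\omega\wedge dz_1\wedge\dots\wedge dz_n]$, with a sign that depends only on $n$.
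\end{lem}

\begin{proof}
It is a cycle because $\omega$ has top degree and the entries commute. In the normalized complex over $U$, consider the chains
\[
\theta\otimes\Alt(z_1,\dots,z_n,(\partial_{z_j})_{j\in J}),\qquad \theta\in\Omega^{0,\bullet},\quad J\subset\{1,\dots,n\}.
\]
On antisymmetrized chains the Hochschild differential is the Chevalley--Eilenberg differential [Lod, Section 1.3]. Brackets of two entries under $\Alt$ are constants, so they give degenerate chains. Also $[\theta,z_i]=0$ and $[\theta,\partial_{z_j}]=-\partial\theta/\partial z_j$. Sending $\theta\wedge\bigwedge_{j\notin J}dz_j$ to the displayed chain, with suitable universal signs, is therefore a map from the de Rham complex shifted by $2n$. It sends $1$ to $\pm r$ times the generator, and $\omega\wedge dz_1\wedge\dots\wedge dz_n$ to $\pm Z(\omega)$.
\end{proof}

We rescale \eqref{beta} by the constant $\pm(2\pi i)^{-n}$ for which
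\begin{equation}\label{norm}
[Z(\omega)]=\frac r{(2\pi i)^n}\,[\omega\wedge dz_1\wedge\dots\wedge dz_n].
\end{equation}
Theorem \ref{harm} will show that $\int_Y[\mathrm{id}]=\chi(\cE)$ for compact $Y$. So this is the normalization intended in [FLS] and [Ram2].

\subsection{Heat operators without bounded geometry}

Choose any Hermitian metrics on $Y$ and $\cE$, and let $\cH$ be the space of $L^2$ Dolbeault forms. An \emph{ideal boundary condition} is a closed operator $d$ of degree one on $\cH$ with $\db_{\min}\subset d\subset\db_{\max}$ and $d^2=0$. Both $\db_{\min}$ and $\db_{\max}$ are examples, and they coincide if $Y$ is complete. Put $q=d^*$. Then $d+q$ is self-adjoint, and $\Delta=(d+q)^2=dq+qd$ commutes with $d$ and $q$; see [BrLe].

For real $\sigma$, let $\cH^\sigma$ be the Hilbert scale defined by $(1+\Delta)^{\sigma/2}$. Multiplication by a function in $C_c^\infty(Y)$ is bounded from $\cH^\sigma$ to the usual Sobolev space of order $\sigma$, and in the opposite direction. For integers $\sigma\geq0$ this follows from interior elliptic regularity and closedness. Duality and interpolation give the general case.

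Consequently, a compactly supported differential operator of order $m$ is bounded from $\cH^{\sigma+m}$ to $\cH^\sigma$. It is of trace class from $\cH^{\sigma+m+2n+1/2}$ to $\cH^\sigma$. Also $[d,a]=\db a$ on the scale, for $a\in A$.

\begin{lem}\label{est}
Fix a compact set $K$ and an integer $N$, and put $M=N+2n+\frac12$. There are $C$ and $m$ with the following property. Let $b_0,\dots,b_k$ be differential operators supported in $K$, with orders adding up to at most $N$. Let $\nu_j\in\{0,1\}$, $s_j>0$ and $t=\sum s_j$. Then the trace norm satisfies
\[
\big\|b_0q^{\nu_0}e^{-s_0\Delta}\cdots b_kq^{\nu_k}e^{-s_k\Delta}\big\|_{\mathrm{tr}}
\leq C^{k+1}(1+t^{-M/2})\prod_js_j^{-\nu_j/2}\|b_j\|_{C^m}.
\]
\end{lem}

\begin{proof}
By the spectral theorem, $q^\nu e^{-s\Delta}$ has norm at most $s^{-\nu/2}$ on $\cH^\sigma$. It has norm at most $Cs^{-\nu/2}(1+s^{-M/2})$ from $\cH^\sigma$ to $\cH^{\sigma+M}$. Use the second bound for one factor with $s_j\geq t/(k+1)$, and the first bound for the others. The $b_j$ lose at most $N$ derivatives in all, and the remaining $2n+\frac12$ make $b_0$ of trace class. Only indices in $[-N,M]$ occur, so the constants are uniform.
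\end{proof}

The same bound, with $N+1$ in place of $N$, holds after composing with $d$ on either side. The supertrace $\Str$ vanishes on the commutator of such a product with $d$ or with an element of $A$. To see this, split the last heat operator into two and use the cyclicity of the trace.

\begin{lem}\label{local}
1. If $\phi,\phi'\in C^\infty_c(Y)$ have disjoint supports, then $\phi'q^\nu e^{-s\Delta}\phi=O(s^\infty)$ as an operator from $\cH^{-\sigma}$ to $\cH^\sigma$, for every $\sigma$.

2. If $b$ is a compactly supported bundle endomorphism, then
\[
\lim_{t\to0}\,(\pi t)^n\Str(be^{-t\Delta})=\int_Y\str(b)\,d\lambda .
\]
Here $d\lambda$ is the density that equals Lebesgue measure at any point where the $d\bar z_i$ are orthonormal.
\end{lem}

\begin{proof}
By a partition of unity we may assume that $\supp\phi$ is small. Choose a generalized Laplacian $\Delta'$ on a closed manifold that agrees with $\Delta$ on a neighborhood of $\supp\phi$. Let $\psi$ be supported in that neighborhood, equal to $1$ near $\supp\phi$, and zero near $\supp\phi'$. Compactly supported smooth forms lie in the domain of $\Delta$, so Duhamel's formula gives
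\[
\psi e^{-s\Delta'}\phi-e^{-s\Delta}\phi=\int_0^se^{-(s-u)\Delta}[\Delta,\psi]e^{-u\Delta'}\phi\,du .
\]
By [BGV, Theorem 2.30], the compactly supported kernel of $[\Delta,\psi]e^{-u\Delta'}\phi$ is $O(u^\infty)$ with all its derivatives. The right side is therefore $O(s^\infty)$ from $\cH^{-\sigma}$ to $\cH^\sigma$. This proves part 1, and it reduces part 2 to the leading heat coefficient of $\Delta'$. At a point where the $d\bar z_i$ are orthonormal, the principal part of $\Delta$ is $-\sum\partial_{z_i}\partial_{\bar z_i}$. This gives the factor $(\pi t)^{-n}$.
\end{proof}

\section{A completion of the Hochschild complex.}

For a tuple $(x_0,\dots,x_k)$ of points of $Y$, put
\[
\ell^\circ=\sum_{j=1}^{k}\dist(x_{j-1},x_j),\qquad \ell=\ell^\circ+\dist(x_k,x_0).
\]
Note that $\ell^\circ\leq\ell\leq2\ell^\circ$.

\medskip
\textbf{Definition.} A homogeneous series $\alpha=\sum_{k\geq0}\alpha_k$, with $\alpha_k\in C_k$, is \emph{admissible} if the following conditions hold.
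\begin{itemize}
\item[(a)] For some compact $K$ and some $N$, every $\alpha_k$ is supported in $K^{k+1}$ and has order at most $N$.
\item[(b)] For every $m$ there is a constant $D_m$ with $\|\alpha_k\|_m\leq D_m^{k+1}$ for all $k$.
\item[(c)] There are constants $c,c_0>0$ such that $\ell\geq ck-c_0$ on $\supp\alpha_k$ for all $k$.
\end{itemize}

These conditions do not depend on the choice of norms or of $\dist$. They are preserved by $\tau$. They are also preserved by $\delta$, because merging two equal consecutive points does not change $\ell$. Admissible series thus form a complex $\Cad$, which contains all finite chains.

By (c), almost all $\alpha_k$ vanish near the diagonal. Taking germs therefore gives a surjective map of complexes $\Cad\to\Clo$. Denote its kernel by $\Cof$. We shall prove that $\Cof$ is acyclic.

\subsection{A primitive of $1$ with nearby endpoints}

A \emph{path} is a series $\mu=\sum_{l\geq0}\mu_l$ with $\mu_l\in\Omega^{0,\bullet}(Y^{l+1})$. We regard it as a sum of words $f_0\eps f_1\cdots\eps f_l$. Paths form a dg algebra under concatenation and $\delta$, with no cyclic identification. A path is \emph{admissible} if it satisfies (a), (b) and (c) with $N=0$. Since $\ell^\circ$ is additive under concatenation, products of admissible paths are admissible.

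The \emph{width} of a path is the supremum of $\dist(x_0,x_l)$ over the supports of its components. An identity between paths holds \emph{over} $V$ if it holds on the tuples whose last point lies in $V$.

\begin{prop}\label{path}
Let $V\subset Y$ be open and relatively compact, and let $\eta>0$. There is an admissible path $e$ of degree $-1$ and width at most $\eta$ such that $\delta e=1$ over $V$.
\end{prop}

\begin{proof}
\emph{Step 1: The Koszul twist.} Let $z$ be a chart whose image contains the closed ball of radius $5$, and put $B_a=\{|z|<a\}$. In Steps 1--3 we solve the problem with the last point in $\bar B_1$ and the first point in $\bar B_3$.

Let $\mathcal M$ be the complex of all series $\sum\mu_l$ with $\mu_l\in\Omega^{0,\bullet}(Y^l\times\bar B_1)$. Denote the first point of a tuple by $x$ and the last by $y$. Left multiplication by $\eps$ acts on $\mathcal M$, and so does multiplication by a form $f(x,y)$. We have $[\delta,\eps]=1$ and $[\delta,f]=\db f$.

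Let $\Lambda$ be the exterior algebra on generators $\xi_1,\dots,\xi_n$ of degree $-1$. Choose $\rho\in C^\infty_c(B_5)$ equal to $1$ on $B_4$, and put $\zeta_i=z_i(x)-z_i(y)$. On $\Lambda\otimes\mathcal M$ define
\[
Q=\rho(x)\sum_i\zeta_i\frac{\partial}{\partial\xi_i},\qquad
\Theta=[\delta,Q],\qquad \nabla=\delta+Q,\qquad L=(1+\eps Q)^{-1}\eps .
\]
Then $Q^2=0$ and $\nabla^2=\Theta$, and $\Theta$ vanishes for $x\in B_4$. The inverse exists because $(\eps Q)^{n+1}=0$.

Write $W=(1+\eps Q)^{-1}$. Then $WQ=Q$, $W=1-LQ$ and $[\delta,\eps Q]=Q-\eps\Theta$. Hence
\[
[\delta,L]=-W(Q-\eps\Theta)W\eps+W=-QL+L\Theta L+1-LQ,
\]
that is,
\begin{equation}\label{L}
[\nabla,L]=1+L\Theta L .
\end{equation}

\emph{Step 2: A contraction.} For $1<|z(x)|<4$ put
\[
g=|\zeta|^{-2}\sum_i\bar\zeta_i\xi_i,\qquad \gamma=g\,(1+\db g)^{-1}.
\]
The form $\db g$ is nilpotent. On this region $[\nabla,g]=1+\db g$ and $\nabla^2=0$, so $[\nabla,\gamma]=1$. Choose $\chi\in C^\infty_c(B_3)$ equal to $1$ on $B_2$, and regard it as a function of $x$. Put $P=\chi+\db\chi\,\gamma$. Then
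\begin{equation}\label{P}
[\nabla,P]=0,\qquad [\nabla,(1-\chi)\gamma]=1-P\quad\text{for }x\in B_4 .
\end{equation}

Let $\mathcal N\subset\Lambda\otimes\mathcal M$ consist of the series supported where $x\in\bar B_3$. It is stable under $\nabla$, and $\nabla^2=0$ on it. The operators
\[
h=PL+(1-\chi)\gamma,\qquad T=PL\Theta L
\]
preserve $\mathcal N$. By \eqref{L} and \eqref{P}, $[\nabla,h]=1+T$ on $\mathcal N$. In particular $T$ commutes with $\nabla$. Since $T$ raises $l$ by at least two, $\sum_j(-T)^j$ is defined and inverts $1+T$.

Let $v=\xi_1\cdots\xi_n\otimes1$, in the component $l=0$. There $x=y$, so $\nabla v=0$. It follows that
\begin{equation}\label{series}
\mu=\sum_{j\geq0}(-1)^j\,hT^jv\in\mathcal N
\end{equation}
satisfies $\nabla\mu=v$. Let $(-1)^ne_B$ be the coefficient of $\xi_1\cdots\xi_n$ in $\mu$. Since $Q$ lowers the degree in the $\xi_i$, we get $\delta e_B=1$.

\emph{Step 3: Admissibility.} Both $h$ and $T$ are polynomials in $P\eps$, $Q\eps$, $\Theta\eps$ and $(1-\chi)\gamma$. Each of these operators inserts at most one point, which lies in $\bar B_5$. Each is bounded for every norm $\|\cdot\|_m$, with a bound independent of $l$. So the norms of $hT^jv$ grow at most exponentially in $j$. Its components satisfy
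\[
2j\leq l\leq(2j+1)(n+1).
\]
This gives (a) and (b).

Every application of $T$ inserts a point outside $B_4$, and later a point in $\bar B_3$. Hence $\ell^\circ\geq j\dist(\bar B_3,Y\setminus B_4)$ on the support of $hT^jv$. This gives (c).

\emph{Step 4: Patching.} We prove the following by induction on $p$. For every $\eta>0$ there are admissible paths $e$ and $R$, of degrees $-1$ and $0$ and of width at most $\eta$, such that $\delta e=1-R$ over $V$ and $R$ has form degree at least $p$ in its last variable. For $p=n+1$ this is the proposition. For $p=0$, take $e=0$, and let $R$ be a cut-off function equal to $1$ on $V$.

Assume the statement for $p$, and let $\eta$ be given. Cover $\bar V$ by finitely many balls $B_1^{(i)}$ as in Step 1, such that each $B_5^{(i)}$ has diameter less than $\eta$. Let $e_i$ be the corresponding local solutions. Choose $\phi_i\in C_c^\infty(B^{(i)}_1)$ with sum $1$ on $V$.

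Apply the inductive hypothesis with a width less than $\eta$, and so small that the first point of $R\phi_i$ stays in a compact subset of $B_1^{(i)}$. Put
\[
e^+=e+\sum_ie_iR\phi_i,\qquad R^+=\sum_ie_iR\,\db\phi_i .
\]
These paths are admissible and have width at most $\eta$. Over $V$ we have $\delta R=0$, and therefore $\delta e^+=1-R^+$. Finally, $R^+$ has form degree at least $p+1$ in its last variable.
\end{proof}

\subsection{The cohomology of $\Cad$}

\begin{prop}\label{qis}
The complex $\Cof$ is acyclic. Hence $\Cad\to\Clo$ is a quasi-isomorphism, and it is surjective on cycles.
\end{prop}

\begin{proof}
Let $\alpha\in\Cof$ be a cycle, with $K$ as in (a). Each $\alpha_k$ has compact support and vanishes near the diagonal. Together with (c), this gives $c>0$ such that
\begin{equation}\label{long}
\ell\geq c(k+1)\quad\text{on }\supp\alpha_k,\text{ for all }k.
\end{equation}
Choose $e$ as in Proposition \ref{path}, with $V\supset K$ and $\eta<c/2$. For degree reasons, every word in $e$ contains $\eps$. For $u\in[0,1]$ put
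\[
\eps_u=(1-u)\eps+ue+du\,\eps e .
\]
Over $V$ we have $\delta(\eps e)=e-\eps$. Hence $(\delta+d_u)\eps_u=1$ over $V$, where $d_u$ is the de Rham differential in $u$.

Substitute $\eps_u$ for every $\eps$ in $\alpha$, and move the final form of each word to the front. Write the result as $\alpha(u)+du\,\beta(u)$. Each $\eps$ in $\alpha$ is followed, cyclically, by an entry supported in $K$. So the result is closed for $\delta+d_u$, and
\[
\alpha(1)-\alpha=\delta\int_0^1\beta(u)\,du .
\]
By \eqref{long}, every tuple in $\supp\alpha_k$ has two cyclically consecutive points at distance at least $c$. Since $e$ has width less than $c$, we get $\alpha(1)=0$.

It remains to show that $\int_0^1\beta(u)\,du$ lies in $\Cof$. Condition (a) is clear. Consider the term coming from $\alpha_k$ in which the letters $\eps$ are replaced by words with $l_0,\dots,l_k\geq1$ letters $\eps$. It lies in $C_{k'}$, where $k'+1=\sum l_j$. For fixed $k'$ there are at most $2^{k'}$ such choices of $(k,l_0,\dots,l_k)$. By (b) for $\alpha$ and $e$, each term has norm at most $C^{k'+1}$, with $C$ depending on $m$. This proves (b).

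A tuple in the support of such a term is obtained by inserting points into a tuple of $\supp\alpha_k$. So it satisfies $\ell\geq c(k+1)$. Condition (c) for $e$, applied to the $k+1$ inserted words, gives constants $c',c_0'>0$ with
\[
\ell\geq c'(k'+1)-c_0'(k+1).
\]
The two inequalities imply $(1+c_0'/c)\,\ell\geq c'(k'+1)$. This proves (c), and it shows that every component vanishes near the diagonal.
\end{proof}

For a $0$-cycle $\alpha$ of $\Cad$, we denote by $[\alpha]\in H^{2n}_c(Y,\C)$ the class of its germ.

\section{The integral formula.}

\subsection{The heat cocycle}

Put $p(s)=e^{-s\Delta}$ and $\kappa(s)=qe^{-s\Delta}$. For a chain $w=a_0\eps\cdots a_k\eps$ of degree $0$, define
\begin{equation}\label{Phi}
\Phi_t(w)=\sum_{j=0}^k(-1)^{|a_0|+\dots+|a_j|+j}\int\Str\big(a_0\kappa(s_0)\cdots a_jp(s_j)\cdots a_k\kappa(s_k)\big)\,ds_1\cdots ds_k .
\end{equation}
The integral is over the simplex $s_i>0$, $s_0+\dots+s_k=t$. In the $j$th term, $p$ follows $a_j$ and $\kappa$ follows every other entry. For $k=0$ this is $\Str(a_0e^{-t\Delta})$. For a chain $w$ of degree $1$, let $\Psi_t(w)$ be the corresponding integral with $\kappa$ after every entry and with no sign.

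\begin{prop}\label{cocycle}
Let $\alpha\in\Cad$ have degree $0$.

1. The series $\Phi_t(\alpha)=\sum_k\Phi_t(\alpha_k)$ converges absolutely for every $t>0$.

2. $\Phi_t$ vanishes on boundaries, and $\Phi_t\circ\tau=\Phi_t$.

3. If $\alpha$ is a cycle, then $\Phi_t(\alpha)$ does not depend on $t$.

4. If $\alpha\in\Cof$, then $\Phi_t(\alpha)=O(t^\infty)$.
\end{prop}

\begin{proof}
\emph{Step 1: Convergence.} Lemma \ref{est} and Dirichlet's integral give
\begin{equation}\label{bound}
|\Phi_t(\alpha_k)|\leq C^{k+1}(1+t^{-M/2})\,\frac{t^{k/2}}{\Gamma(k/2+1)}\,\|\alpha_k\|_m .
\end{equation}
The same bound holds for $\Psi_t$, with $t^{(k-1)/2}/\Gamma((k+1)/2)$ as the fraction. By (b), both series converge absolutely, locally uniformly in $t>0$. This proves part 1. It also reduces parts 2 and 3 to identities for single words.

\emph{Step 2: The identities.} Consider distributions in $s\in\mathbb R$, supported in $[0,\infty)$, with values in the operators on $\bigcap_\sigma\cH^\sigma$. They form an algebra under convolution, and $\partial_s$ is injective on it. Extend $p$ and $\kappa$ by zero to $s<0$.

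Let $F$ be the homomorphism from words to this algebra that sends $\eps$ to $\kappa$, and sends $a\in A$ to $a$ times the Dirac mass at $0$. Let $F'$ be the odd derivation along $F$ with $F'(a)=0$ and $F'(\eps)=p$. Then $\Phi_t(w)=\Str F'(w)(t)$ and $\Psi_t(w)=\Str F(w)(t)$. We claim that
\begin{equation}\label{FF}
F(\delta w)-[d,F(w)]=\partial_sF'(w).
\end{equation}
Both sides are odd derivations along $F$, so it is enough to check generators. On $A$ both sides vanish. On $\eps$ both equal the Dirac mass minus $\Delta p$.

Applying \eqref{FF} to $w$ and to $\delta w$ gives $\partial_s\big(F'(\delta w)+[d,F'(w)]\big)=0$. Therefore
\[
F'(\delta w)=-[d,F'(w)].
\]
Evaluate at $t>0$ and take supertraces, as Lemma \ref{est} permits. Words without $\eps$ contribute nothing. By the cyclicity of $\Str$, both functionals respect the identification of $wa$ with $\pm aw$, and $\Phi_t$ is invariant under $\tau$. We obtain $\Phi_t(\delta w)=0$. Integrating \eqref{FF}, we also obtain
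\[
\Phi_{t_2}(w)-\Phi_{t_1}(w)=\int_{t_1}^{t_2}\Psi_t(\delta w)\,dt .
\]
This proves parts 2 and 3.

\emph{Step 3: Locality.} By \eqref{bound}, the terms with $k\geq k_0$ sum to $O(t^{(k_0-M)/2})$. It therefore suffices to prove part 4 for a single $\alpha_k$ that vanishes near the diagonal.

Use a fine partition of unity in each variable. This writes $\alpha_k$ as a finite sum of pieces, in each of which two cyclically consecutive entries are supported in disjoint compact sets. By Lemma \ref{local}, the heat factor between these entries is $O(t^\infty)$ from $\cH^{-\sigma}$ to $\cH^\sigma$. Use it as the smoothing factor in the proof of Lemma \ref{est}. The piece then contributes $O(t^\infty)$.
\end{proof}

\subsection{Proof of the integral formula in general.}

Let $\omega$ and $z_i$ be as in \eqref{Z}. Choose $f_i\in C_c^\infty(U)$ equal to $z_i$ near $\supp\omega$. The finite chain $\tilde Z=\omega\otimes\Alt(f_1,\dots,f_n)$ has germ $Z(\omega)$.

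\begin{prop}\label{value}
$\displaystyle\lim_{t\to0}\Phi_t(\tilde Z)=\frac r{(2\pi i)^n}\int_Y\omega\wedge dz_1\wedge\dots\wedge dz_n$.
\end{prop}

\begin{proof}
Put $b_i=[q,f_i]$, which is a bundle endomorphism. Since $q^2=0$ and $q$ commutes with $p(s)$, expanding the commutators shows that
\[
\Phi_t(\omega\eps f_1\eps\cdots f_n\eps)=\int\Str\big(\omega\,p(s_0)b_1p(s_1)\cdots b_np(s_n)\big)\,ds_1\cdots ds_n .
\]
Move the heat operators to the right, using
\[
[p(s),b]=-\int_0^sp(s-u)[\Delta,b]\,p(u)\,du .
\]
The operator $[\Delta,b_i]$ has order one. By Lemma \ref{est} with $N=1$, each error term is $O(t^{n+1}t^{-n-3/4})$, which tends to zero. The main term is $\frac{t^n}{n!}\Str(\omega b_1\cdots b_ne^{-t\Delta})$. By Lemma \ref{local},
\[
\lim_{t\to0}\Phi_t(\tilde Z)=\frac1{\pi^nn!}\sum_{\varsigma\in S_n}\mathrm{sgn}(\varsigma)\int_Y\str(\omega\,b_{\varsigma(1)}\cdots b_{\varsigma(n)})\,d\lambda .
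\]

We compare this density with $\omega\wedge dz_1\wedge\dots\wedge dz_n$ at a point of $\supp\omega$. A linear change of the $z_i$ multiplies both by the same determinant. So we may assume that the $d\bar z_i$ are orthonormal at the point. Then $b_i=-\iota_i$, where $\iota_i$ is the adjoint of $d\bar z_i\wedge$.

Write $\omega=\varphi\,d\bar z_1\wedge\dots\wedge d\bar z_n$. The operator $\omega\iota_1\cdots\iota_n$ acts only in degree $n$, where it is the scalar $(-1)^{n(n-1)/2}\varphi$. The density is therefore $r\pi^{-n}(-1)^{n(n-1)/2}\varphi\,d\lambda$. On the other hand,
\[
\omega\wedge dz_1\wedge\dots\wedge dz_n=(-1)^{n(n-1)/2}(2i)^n\varphi\,d\lambda .
\]
The proposition follows.
\end{proof}

\begin{thm}\label{main}
Let $\cE$ be any holomorphic vector bundle on any connected complex manifold $Y$. Choose arbitrary Hermitian metrics on $Y$ and $\cE$, and any ideal boundary condition.

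1. Taking germs induces isomorphisms $H^{-j}(\Cad)\simeq H^{2n-j}_c(Y,\C)$ for all $j$.

2. For every $0$-cycle $\alpha$ of $\Cad$ and every $t>0$,
\[
\Phi_t(\alpha)=\int_Y[\alpha].
\]
In particular, $I_\cE=\lim_{t\to\infty}\Phi_t$ is a well-defined functional on $H^{2n}_c(Y,\C)$, and $I_\cE=\int_Y$.

3. If $\tilde\alpha$ is a finite chain of degree $0$ whose germ $\alpha$ is a cycle of $\Clo$, then $\Phi_t(\tilde\alpha)=\int_Y[\alpha]+O(t^\infty)$.
\end{thm}

\begin{proof}
Part 1 follows from Proposition \ref{qis} and \eqref{beta}. By Proposition \ref{cocycle}, $\Phi_t$ then induces a functional, independent of $t$, on the one-dimensional space $H^{2n}_c(Y,\C)$. It suffices to evaluate it on one nonzero class.

Choose $\omega$ with $\int_Y\omega\wedge dz_1\wedge\dots\wedge dz_n\neq0$. By Proposition \ref{qis} there is a cycle $\alpha\in\Cad$ with germ $Z(\omega)$. Then $\alpha-\tilde Z\in\Cof$. Propositions \ref{cocycle} and \ref{value}, together with \eqref{norm}, give
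\[
\Phi_t(\alpha)=\lim_{s\to0}\Phi_s(\alpha)=\lim_{s\to0}\Phi_s(\tilde Z)=\int_Y[\alpha].
\]
This proves part 2. For part 3, lift $\alpha$ to a cycle of $\Cad$. This cycle differs from $\tilde\alpha$ by an element of $\Cof$, so part 2 and Proposition \ref{cocycle} apply.
\end{proof}

\textbf{Remark.} Condition (c) is what gives an admissible chain a germ in $\Clo$. We have not computed the cohomology of the larger complex defined by (a) and (b) alone.

\subsection{The Feigin--Losev--Shoikhet cocycle.}

Suppose that $0$ is not an accumulation point of the spectrum of $\Delta$. This holds if $Y$ is compact. Let $\Pi$ be the projection onto $\ker\Delta$, and put $G=\int_0^\infty\kappa(s)\,ds=q\Delta^{-1}(1-\Pi)$. Define
\[
\Upsilon(a_0\eps\cdots a_k\eps)=\sum_{j=0}^k(-1)^{|a_0|+\dots+|a_j|+j}\Str(a_0G\cdots a_j\Pi\cdots a_kG).
\]
For compact $Y$ this is the cocycle of [FLS, Section 3.1], written with our sign conventions.

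\begin{thm}\label{harm}
1. Under the above spectral assumption, $\lim_{t\to\infty}\Phi_t(\alpha)=\Upsilon(\alpha)$ for every finite chain $\alpha$ of degree $0$. Hence $\Upsilon(\alpha)=\int_Y[\alpha]$ for every finite $0$-cycle.

2. Let $Y$ be compact, and suppose that every global holomorphic differential operator on $\cE$ is a scalar. Then $\Upsilon$ is nonzero on some finite cycle if and only if $\chi(\cE)\neq0$.
\end{thm}

\begin{proof}
Since $q\Pi=0$, there is $\lambda_0>0$ such that each factor $\kappa(s_i)$ in Lemma \ref{est} gains a factor $e^{-\lambda_0s_i}$. In the $j$th term of \eqref{Phi}, take the $s_i$ with $i\neq j$ as variables. For $t\geq1$ the integrand is bounded by
\[
C\prod_{i\neq j}s_i^{-1/2}e^{-\lambda_0s_i}\,\prod_i\|a_i\|_{C^m}.
\]
As $t\to\infty$, $p(s_j)$ tends to $\Pi$ in the norm of operators from $\cH^{-\sigma}$ to $\cH^\sigma$. Dominated convergence and Theorem \ref{main} give part 1. In particular, $\Upsilon$ vanishes on boundaries of finite chains.

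For part 2, note first that $\Upsilon(\mathrm{id})=\chi(\cE)$. For the converse, let $W$ be a complement of $\db A^0$ in $A^1$. By hypothesis, $A'=\C\oplus W\oplus A^{\geq2}$ is a dg subalgebra quasi-isomorphic to $A$. The K\"unneth formula shows that $A'^{\otimes(k+1)}\to C_k$ is a quasi-isomorphism for $\db$. Filtering by $k$, we see that every finite cycle is homologous to an algebraic cycle $\alpha$ over $A'$.

A tensor of degree $0$ has $k+1$ entries of total form degree $k$. So one of its entries has degree $0$ and is a scalar. If $k\geq1$, then $\Upsilon$ vanishes on this tensor, because $G^2=G\Pi=\Pi G=0$. Hence $\Upsilon(\alpha)=\chi(\cE)\,\alpha_0$.
\end{proof}

\textbf{Remark.} Applied to a global holomorphic operator on a compact manifold, part 1 is the supertrace theorem of [EnFe]. Part 2 applies to every line bundle on a curve of genus at least two. So the original conjecture fails for all such bundles of Euler characteristic zero, including those with nonzero cohomology.

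If $Y$ is compact and $H^\bullet(Y,\cE)=0$, part 1 shows that no finite cycle has a nonzero class. Infinite chains are then unavoidable. For an admissible cycle of integral $1$, each $\Phi_t(\alpha_k)$ tends to $0$ as $t\to\infty$, while their sum is constantly $1$.

\subsection{Cyclic homology.}

Form Tsygan's double complex from $\Cad$. Its columns are numbered $0,1,2,\dots$. The even columns carry $\delta$, and the odd columns carry the bar differential, in which $\delta$ does not act on the last $\eps$. Let $CC_{\mathrm{adm}}$ be the direct sum total complex, and define $CC_{\mathrm{loc}}$ from $\Clo$ in the same way. The periodicity map $S$ deletes the first two columns.

The mixed complex of sheaves $\widetilde{\mathrm{Hoch}}$ has a single cohomology sheaf. Connes' operator lowers degrees, so it preserves the truncation $\tau_{\leq-2n}$. Thus $\widetilde{\mathrm{Hoch}}$ is quasi-isomorphic, as a mixed complex, to $\underline\C[2n]$ with zero Connes operator. With the normalization \eqref{norm}, this gives a canonical decomposition
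\begin{equation}\label{HC}
H^{-2i}(CC_{\mathrm{loc}})\simeq\bigoplus_{k=0}^iH^{2n-2k}_c(Y,\C).
\end{equation}
In it, $S^i$ is the projection onto $H^{2n}_c(Y,\C)$.

For a cycle $\beta\in CC_{\mathrm{adm}}$ of degree $-2i$, let $\mathrm{tr}_{2i}(\beta)$ be the value of $\Phi_t$ on the component of $\beta$ in column $2i$.

\begin{thm}\label{cyc}
In the setting of Theorem \ref{main}, the map $CC_{\mathrm{adm}}\to CC_{\mathrm{loc}}$ is a quasi-isomorphism, and $\mathrm{tr}_{2i}$ induces a functional on \eqref{HC} that does not depend on $t$. Its restrictions $I_{\cE,2i,2k}$ to the summands are
\[
I_{\cE,2i,0}=\int_Y,\qquad I_{\cE,2i,2k}=0\quad\text{for }0<k\leq i .
\]
\end{thm}

\begin{proof}
Proposition \ref{qis} treats the even columns. Its proof also applies to the odd columns, if we substitute $\eps_u$ for every $\eps$ except the last. Indeed, \eqref{long} gives $\ell^\circ\geq c(k+1)/2$. So some distance $\dist(x_{j-1},x_j)$ is at least $c/2$, which exceeds $\eta$. Filtering by columns proves the first assertion.

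By part 2 of Proposition \ref{cocycle}, $\mathrm{tr}_{2i}$ vanishes on boundaries. By definition, $\mathrm{tr}_{2i}=\mathrm{tr}_0\circ S^i$. The inclusion of column $0$ induces an isomorphism $H^0(\Cad)\simeq H^0(CC_{\mathrm{adm}})$, under which $\mathrm{tr}_0=\int_Y$ by Theorem \ref{main}. The description of $S^i$ in \eqref{HC} completes the proof.
\end{proof}

\end{document}
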